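\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ht}{ht}

\newcommand{\rr}{\Delta_{\mathrm{re}}}
\newcommand{\prr}{\Delta_{\mathrm{re}}^{+}}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\mcr}[1]{\lfloor #1 \rfloor}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\vpi}{\varpi}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
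\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newenvironment{enu}{%
 \begin{enumerate}%
 \renewcommand{\labelenumi}{\rm (\theenumi)}%
}{\end{enumerate}}

\begin{document}

\title{\Large\bf Quantum Lakshmibai-Seshadri paths \\[3mm]
and induction on height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenart, Naito, Sagaki, Schilling, and Shimozono proved that, in untwisted
affine type, the projected level-zero LS paths are exactly the quantum LS
paths, and that the latter can be defined using only shortest paths in the
parabolic quantum Bruhat graph. We give a short proof of both statements
from the definitions. It consists of a signed count of inversions,
a lemma on reflecting chains, and two inductions on height.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $\lambda$ be a level-zero dominant integral weight for an untwisted
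affine Lie algebra with Weyl group $W$. Reducing Littelmann's
Lakshmibai-Seshadri (LS) paths of shape $\lambda$ \cite{Lit} modulo the null
root gives a set $\BB(\lambda)_{\cl}$, which, by work of Naito and Sagaki
\cite{NS1}, \cite{NS2}, \cite{NS3}, models the crystal basis of a tensor
product of level-zero fundamental representations. Its definition involves
the covering relations of a partial order on the orbit $W\lambda$, which is
infinite unless $\lambda=0$. Lenart, Naito, Sagaki, Schilling, and Shimozono
replaced this poset by a finite object, the parabolic quantum Bruhat graph
(QBG) of \cite{BFP}, \cite{LS}. The main result of their paper
\cite[Theorem~4.1.1]{LNSSS3} is that
\[
\ti{\BB}(\lambda)_{\cl}=\ha{\BB}(\lambda)_{\cl}=\BB(\lambda)_{\cl},
\]
where the set $\ti{\BB}(\lambda)_{\cl}$ of quantum LS paths is defined by
directed paths in the QBG, and its subset $\ha{\BB}(\lambda)_{\cl}$ by
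shortest directed paths.

The proof in \cite{LNSSS3} goes through root operators. It relies on the
connectedness of the crystal $\BB(\lambda)_{\cl}$, and on the Diamond Lemmas
\cite[Lemma~5.14]{LNSSS1}, which are obtained by lifting the QBG to the
affine Bruhat order. A more direct proof of
$\ti{\BB}(\lambda)_{\cl}=\BB(\lambda)_{\cl}$ is given in
\cite[Theorem~3.3]{LNSSS2}. There the substance lies in
\cite[Theorem~6.5]{LNSSS1}, which matches covers in $W\lambda$ with edges of
the QBG, and which again depends on the Diamond Lemmas. Shortest paths need a
separate argument; for the non-parabolic graph, one is found in
\cite[Lemma~6.7]{LNSSS2}. Diamond lemmas also underlie the comparison of
$W\lambda$ with the semi-infinite Bruhat graph in
\cite[Proposition~4.2.1]{INS}, to which Adachi and Koike \cite{AK} have
recently reduced the corresponding comparison in twisted types.

Our aim here is to prove both equalities using only textbook facts about
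root systems. We need no crystals, no lift to the affine Bruhat order, no
Peterson coset representatives, and no shellability or connectivity property
of the QBG. To each step $\mu \to r_{\beta}\mu$ in $W\lambda$ we attach an
integer, its \emph{excess}, whose vanishing is the length condition in the
definition of the QBG. A single formula, \eqref{eq:reflect}, tells how the
excess changes under a simple reflection $r_{j}$, for $j=0$ and $j \ne 0$
alike. Given weights $\mu$ and $\nu$ joined by steps, we then always choose
$j$ with $\pair{\mu-\nu}{\alpha_{j}^{\vee}} > 0$, so that reflecting lowers
the height of $\mu-\nu$. Applied to one step, this shows that the covers are
the steps of excess zero. Applied to a chain, it gives the statement about
shortest paths.

The ingredients have well-known sources. The signed count of inversions in
the proof of Lemma~\ref{lem:excess} is a version of Lusztig's distance
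function on alcoves \cite{Lus} and of Dyer's twisted length functions
\cite{Dyer}. The operations on chains in Lemma~\ref{lem:walk} are those of
Littelmann \cite[\S4]{Lit}; see also \cite[\S4.1]{LNSSS3}.
Corollary~\ref{cor:lift} is the consequence of \cite[Theorem~6.5]{LNSSS1}
used in \cite[\S3.3]{LNSSS2}, and the passage from it to paths is the same as
there. The recursions for distances in \S\ref{subsec:shortest} are of the
kind found in \cite[Lemma~7.7]{LNSSS1} and \cite[\S4.1]{LNSSS3}. What we add
is the way these are combined, through the excess and the choice of $j$.
None of the results just mentioned is assumed below.

Notation and the definition of LS paths occupy \S\ref{sec:LS}, and quantum LS
paths are defined in \S\ref{sec:QLS}. The theorem is stated, and the whole of
its proof is given, in \S\ref{sec:main}.

\section{Lakshmibai-Seshadri paths.}
\label{sec:LS}

\subsection{Notation and standard facts.}
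\label{subsec:notation}

The facts in this subsection can be found in \cite[Chapters~3, 5, 6]{Kac}
and \cite[Chapters~2, 4]{BB}. We write $\Fg$ for an untwisted affine Lie
algebra, $\Fh$ for its Cartan subalgebra, and $\alpha_{j}$,
$\alpha_{j}^{\vee}$, $r_{j}$ ($j \in I=I_{0} \sqcup \{0\}$) for its simple
roots, coroots, and reflections. Let $W$ be the Weyl group, $\delta$ the null
root, and $c=\sum_{j \in I}a_{j}^{\vee}\alpha_{j}^{\vee}$ the canonical
central element; all $a_{j}^{\vee}$ are positive. The height of
$\sum_{j} m_{j}\alpha_{j}$ is $\Ht(\sum_{j} m_{j}\alpha_{j}):=\sum_{j}m_{j}$.
For an integral weight $\mu$ and $j \in I$, put
\[
h_{j}(\mu):=\pair{\mu}{\alpha_{j}^{\vee}}, \qquad
\sgn_{j}(\mu):=\sgn h_{j}(\mu) \in \{-1,0,1\}.
\]
Let $\cl:\Fh^{\ast} \to \Fh^{\ast}/\BC\delta$ be the quotient map. It is
$W$-equivariant, and $\cl(\mu)=\cl(\nu)$ if and only if
$h_{j}(\mu)=h_{j}(\nu)$ for all $j \in I$.

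Let $\Delta_{0}$ and $W_{0}$ be the finite root system and the finite Weyl
group attached to $I_{0}$, with length function $\ell$. The set of real roots
is $\rr=\Delta_{0}+\BZ\delta$; a superscript $+$ indicates positive roots.
Put $\chi(\xi):=0$ if $\xi \in \prr$, and $\chi(\xi):=1$ if $\xi \in -\prr$.
For $\alpha \in \Delta_{0}$ and $n \in \BZ$, we have
$(\alpha+n\delta)^{\vee} \in \alpha^{\vee}+\BQ c$, and
\begin{equation} \label{eq:negative}
\alpha+n\delta \text{ is negative} \iff n < \chi(\alpha).
\end{equation}
The only real roots whose sign is changed by $r_{j}$ are $\pm\alpha_{j}$, so
each $w \in W$ changes the sign of finitely many real roots. Every
$\beta \in \prr$ has positive norm, and hence $h_{j}(\beta) > 0$ for some
$j \in I$. For $w \in W_{0}$ and $\gamma \in \Delta_{0}^{+}$, we have
$\ell(wr_{\gamma}) > \ell(w)$ if and only if $w\gamma$ is positive.

From now on, $\lambda \in \sum_{i \in I_{0}}\BZ_{\ge 0}\vpi_{i}$ is a fixed
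level-zero dominant integral weight, where the $\vpi_{i}$ are the level-zero
fundamental weights; thus $\pair{\lambda}{c}=0$ and $h_{i}(\lambda) \ge 0$
for $i \in I_{0}$. Put $\Lambda:=\cl(\lambda)$ and
$J:=\{i \in I_{0} \mid h_{i}(\lambda)=0\}$. Let $W_{J} \subset W_{0}$ and
$\Delta_{J} \subset \Delta_{0}$ be the corresponding parabolic subgroup and
root subsystem. We write $\mcr{w}$ for the shortest element of $wW_{J}$, and
$W_{0}^{J}:=\{\mcr{w} \mid w \in W_{0}\}$. Let $\rho$ and $\rho_{J}$ be the
half-sums of $\Delta_{0}^{+}$ and $\Delta_{J}^{+}$, and put
$\Gamma:=\Delta_{0}^{+} \setminus \Delta_{J}^{+}$. Since $W_{J}$ permutes
$\Gamma$ and $\mcr{w}\Delta_{J}^{+} \subset \Delta_{0}^{+}$, we have
\begin{equation} \label{eq:Gamma}
\sum_{\zeta \in \Gamma}\chi(w\zeta)=\ell(\mcr{w}) \quad (w \in W_{0}),
\qquad \sum_{\zeta \in \Gamma}\zeta=2(\rho-\rho_{J}).
\end{equation}
The number $\pair{\rho-\rho_{J}}{\alpha_{i}^{\vee}}$ is zero for $i \in J$
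and positive for $i \in I_{0} \setminus J$, so
\begin{equation} \label{eq:positive}
\pair{\rho-\rho_{J}}{\gamma^{\vee}} > 0 \quad \text{for $\gamma \in \Gamma$}.
\end{equation}

On weights of level zero, $r_{\alpha+n\delta}$ and $r_{\alpha}$ agree modulo
$\delta$. Hence for each $\mu \in W\lambda$ there is a unique
$\ol{\mu} \in W_{0}^{J}$ with $\cl(\mu)=\ol{\mu}\Lambda$. If $x=\ol{\mu}$,
then
\begin{equation} \label{eq:R}
R(\mu):=\{\xi \in \rr \mid \pair{\mu}{\xi^{\vee}} > 0\}
=\{x\gamma+k\delta \mid \gamma \in \Gamma,\ k \in \BZ\},
\end{equation}
and for $\xi=x\gamma+k\delta \in R(\mu)$ we have
\begin{equation} \label{eq:project}
\pair{\mu}{\xi^{\vee}}=\pair{\Lambda}{\gamma^{\vee}}, \qquad
\ol{r_{\xi}\mu}=\mcr{xr_{\gamma}}.
\end{equation}

\subsection{Definition of Lakshmibai-Seshadri paths.}
\label{subsec:LS}

The following definitions are those of \cite[\S4]{Lit}, with chains read from
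the smaller end. The letter $\sigma$ always denotes a rational number with
$0 < \sigma \le 1$.

\begin{dfn} \label{dfn:walk}
A \emph{step} $\mu \xrightarrow{\beta} \nu$ consists of
$\mu \in W\lambda$, a \emph{label} $\beta \in R(\mu) \cap \prr$, and
$\nu=r_{\beta}\mu$. Its \emph{size} is the positive integer
$\pair{\mu}{\beta^{\vee}}$. A \emph{walk} of length $n \ge 0$ from $\mu$ to
$\nu$ is a sequence of steps
\begin{equation} \label{eq:walk}
C:\quad \mu=\mu_{0} \xrightarrow{\beta_{1}} \mu_{1} \xrightarrow{\beta_{2}}
\cdots \xrightarrow{\beta_{n}} \mu_{n}=\nu.
\end{equation}
We write $\nu > \mu$ if there is such a walk with $n \ge 1$. A step from
$\mu$ to $\nu$ is a \emph{cover} if there is no walk of length at least $2$
from $\mu$ to $\nu$. A walk is \emph{$\sigma$-integral} if $\sigma m \in \BZ$
for the size $m$ of each of its steps. A \emph{$\sigma$-chain} is a
$\sigma$-integral walk all of whose steps are covers.
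\end{dfn}

If the steps in \eqref{eq:walk} have sizes $m_{1},\dots,m_{n}$, then
\begin{equation} \label{eq:difference}
\mu-\nu=m_{1}\beta_{1}+\cdots+m_{n}\beta_{n};
\end{equation}
in particular, $\Ht(\mu-\nu) \in \BZ_{\ge 0}$.

\begin{dfn} \label{dfn:LS}
An \emph{LS path} of shape $\lambda$ is given by weights
$\nu_{1} > \cdots > \nu_{s}$ in $W\lambda$ and rational numbers
$0=\sigma_{0} < \cdots < \sigma_{s}=1$ such that, for $1 \le k < s$, there is
a $\sigma_{k}$-chain from $\nu_{k+1}$ to $\nu_{k}$. It is regarded as the
continuous map $\pi$ on $[0,1]$ which has $\pi(0)=0$ and has derivative
$\nu_{k}$ on $(\sigma_{k-1},\sigma_{k})$. The set of all maps
$\cl \circ \pi$, for $\pi$ an LS path of shape $\lambda$, is denoted by
$\BB(\lambda)_{\cl}$.
\end{dfn}

\section{Quantum Lakshmibai-Seshadri paths.}
\label{sec:QLS}

\subsection{The parabolic quantum Bruhat graph.}
\label{subsec:QBG}

\begin{dfn} \label{dfn:QBG}
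The vertices of the \emph{parabolic quantum Bruhat graph} are the elements of
$W_{0}^{J}$. For $x \in W_{0}^{J}$ and $\gamma \in \Gamma$, it has an edge
$x \xrightarrow{\gamma} \mcr{xr_{\gamma}}$ exactly when one of the following
holds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\ell(\mcr{xr_{\gamma}})=\ell(x)+1$;
\item $\ell(\mcr{xr_{\gamma}})=
 \ell(x)+1-2\pair{\rho-\rho_{J}}{\gamma^{\vee}}$.
\end{enumerate}
A \emph{directed $\sigma$-path} is a directed path in this graph such that
$\sigma\pair{\Lambda}{\gamma^{\vee}} \in \BZ$ for each of its labels
$\gamma$. We write $d_{\sigma}(y,x) \in \BZ_{\ge 0} \cup \{\infty\}$ for the
least length of a directed $\sigma$-path from $y$ to $x$.
\end{dfn}

Every directed path is a directed $1$-path, so $d_{1}$ is the usual directed
distance in the graph.

\subsection{Two sets of quantum Lakshmibai-Seshadri paths.}
\label{subsec:QLS}

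\begin{dfn}[{\cite[\S3.2]{LNSSS3}}] \label{dfn:QLS}
Consider data $\eta=(x_{1},\dots,x_{s};\,\sigma_{0},\dots,\sigma_{s})$, where
$x_{k} \in W_{0}^{J}$, consecutive $x_{k}$ are distinct, and
$0=\sigma_{0} < \cdots < \sigma_{s}=1$ are rational. We say that $\eta$
belongs to $\ti{\BB}(\lambda)_{\cl}$ if, for $1 \le k < s$, there is a
directed $\sigma_{k}$-path from $x_{k+1}$ to $x_{k}$. It belongs to
$\ha{\BB}(\lambda)_{\cl}$ if, moreover, each of these paths can be chosen of
length $d_{1}(x_{k+1},x_{k})$. We regard $\eta$ as the continuous map on
$[0,1]$ which has $\eta(0)=0$ and has derivative $x_{k}\Lambda$ on
$(\sigma_{k-1},\sigma_{k})$.
\end{dfn}

\section{Main result.}
\label{sec:main}

\subsection{Statement and two lemmas.}
\label{subsec:lemmas}

\begin{thm}[{\cite[Theorem~4.1.1]{LNSSS3}}] \label{thm:main}
For every untwisted affine Lie algebra and every
$\lambda \in \sum_{i \in I_{0}}\BZ_{\ge 0}\vpi_{i}$,
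\[
\ti{\BB}(\lambda)_{\cl}=\ha{\BB}(\lambda)_{\cl}=\BB(\lambda)_{\cl}.
\]
\end{thm}

The theorem will follow from a description of the covers
(Proposition~\ref{prop:cover}) and a comparison of $d_{\sigma}$ with $d_{1}$
(Proposition~\ref{prop:shortest}). Both rest on the next two lemmas.

Let $S:\mu \xrightarrow{\beta} \nu$ be a step, and let $x=\ol{\mu}$. By
\eqref{eq:R} we can write $\beta=x\gamma+k\delta$ with $\gamma \in \Gamma$
and $k \ge 0$. We define the \emph{excess} of $S$ to be
\begin{equation} \label{eq:excess}
\ex(S):=\ell(\mcr{xr_{\gamma}})-\ell(x)
 +2k\pair{\rho-\rho_{J}}{\gamma^{\vee}}-1.
\end{equation}
The excess of a walk is the sum of the excesses of its steps. If $j \in I$
and $\beta \ne \alpha_{j}$, then $r_{j}\beta$ is positive, so
$r_{j}S:r_{j}\mu \xrightarrow{r_{j}\beta} r_{j}\nu$ is a step of the same
size as $S$.

\begin{lem} \label{lem:excess}
Let $S:\mu \xrightarrow{\beta} \nu$ be a step, and let $j \in I$. If
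$\beta=\alpha_{j}$, then $\ex(S)=0$. If $\beta \ne \alpha_{j}$, then
\begin{equation} \label{eq:reflect}
\ex(r_{j}S)=\ex(S)-\sgn_{j}(\mu)+\sgn_{j}(\nu).
\end{equation}
\end{lem}

\begin{proof}
For any $w \in W$ and $\mu \in W\lambda$, the sum
\[
L(w,\mu):=\sum_{\xi \in R(\mu)}\bigl(\chi(w\xi)-\chi(\xi)\bigr)
\]
has finitely many nonzero terms. Since $R(w\mu)=wR(\mu)$, and since $r_{j}$
changes only the signs of $\pm\alpha_{j}$, we have
\begin{equation} \label{eq:cocycle}
L(vw,\mu)=L(v,w\mu)+L(w,\mu), \qquad L(r_{j},\mu)=\sgn_{j}(\mu).
\end{equation}

We claim that $L(r_{\beta},\mu)=\ex(S)+1$. Write $\beta=x\gamma+k\delta$ as
above. The elements of $R(\mu)$ are the roots $\xi=x\zeta+n\delta$ with
$\zeta \in \Gamma$ and $n \in \BZ$, and
\[
r_{\beta}\xi=xr_{\gamma}\zeta+\bigl(n-k\pair{\zeta}{\gamma^{\vee}}\bigr)\delta.
\]
By \eqref{eq:negative}, $\xi$ is negative exactly when $n < \chi(x\zeta)$,
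and $r_{\beta}\xi$ is negative exactly when
$n < \chi(xr_{\gamma}\zeta)+k\pair{\zeta}{\gamma^{\vee}}$. So the terms with
a given $\zeta$ add up to
$\chi(xr_{\gamma}\zeta)-\chi(x\zeta)+k\pair{\zeta}{\gamma^{\vee}}$. Summing
over $\zeta \in \Gamma$ by means of \eqref{eq:Gamma} proves the claim.

If $\beta=\alpha_{j}$, the claim gives $\ex(S)=\sgn_{j}(\mu)-1=0$. Otherwise
we apply it to both $S$ and $r_{j}S$. As $r_{r_{j}\beta}=r_{j}r_{\beta}r_{j}$,
we get \eqref{eq:reflect} from \eqref{eq:cocycle}:
\begin{align*}
L(r_{j}r_{\beta}r_{j},r_{j}\mu)
 &=L(r_{j},\nu)+L(r_{\beta},\mu)+L(r_{j},r_{j}\mu) \\
 &=\sgn_{j}(\nu)+L(r_{\beta},\mu)-\sgn_{j}(\mu). \qedhere
\end{align*}
\end{proof}

\begin{lem} \label{lem:walk}
Let $C$ be a walk of length $n$ from $\mu$ to $\nu$, and let $j \in I$.
\begin{enu}
\item If $\alpha_{j}$ is not a label of $C$, then applying $r_{j}$ to every
step gives a walk from $r_{j}\mu$ to $r_{j}\nu$, of excess
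$\ex(C)-\sgn_{j}(\mu)+\sgn_{j}(\nu)$.

\item Suppose that $\alpha_{j}$ is a label of $C$. If $\sgn_{j}(\mu)=1$
{\rm(}resp., $\sgn_{j}(\nu)=-1${\rm)}, then there is a walk from $r_{j}\mu$
to $\nu$ {\rm(}resp., from $\mu$ to $r_{j}\nu${\rm)} of length $n-1$ and
excess $\ex(C)$.

\item If $\sgn_{j}(\mu)=\sgn_{j}(\nu) \ne 0$, then there is a walk from
$r_{j}\mu$ to $r_{j}\nu$ of length $n$ and excess $\ex(C)$.
\end{enu}
If $C$ is $\sigma$-integral, then all these walks can be taken
$\sigma$-integral; if in addition $\alpha_{j}$ is a label of $C$, then
$\sigma h_{j}(\mu)$ and $\sigma h_{j}(\nu)$ are integers.
\end{lem}

\begin{proof}
Write $C$ as in \eqref{eq:walk}.

(1) Add up \eqref{eq:reflect} over the steps of $C$.

(2) Suppose that $\sgn_{j}(\mu)=1$, and take the least $p$ with
$\beta_{p}=\alpha_{j}$. Then
\[
r_{j}\mu_{0} \to \cdots \to r_{j}\mu_{p-1}=\mu_{p} \to \cdots \to \mu_{n}
\]
is a walk of length $n-1$. The deleted step has excess $0$, and by (1) the
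reflected part keeps its excess, because
$\sgn_{j}(\mu_{0})=1=\sgn_{j}(\mu_{p-1})$. If $\sgn_{j}(\nu)=-1$, take the
greatest $p$ with $\beta_{p}=\alpha_{j}$, and argue in the same way with
\[
\mu_{0} \to \cdots \to \mu_{p-1}=r_{j}\mu_{p} \to \cdots \to r_{j}\mu_{n},
\]
using $\sgn_{j}(\mu_{p})=-1=\sgn_{j}(\mu_{n})$.

(3) If $\alpha_{j}$ is not a label, use (1). If it is, take the walk from
(2), and attach the step $\nu \xrightarrow{\alpha_{j}} r_{j}\nu$ at its end
when the common sign is $1$, or the step
$r_{j}\mu \xrightarrow{\alpha_{j}} \mu$ at its start when the common sign is
$-1$. The attached step has excess $0$.

Finally, let $C$ be $\sigma$-integral. Each $\sigma(\mu_{q-1}-\mu_{q})$ is an
integer multiple of $\beta_{q}$, so the class of $\sigma h_{j}(\mu_{q})$
modulo $\BZ$ does not depend on $q$. If $\beta_{p}=\alpha_{j}$ for some $p$,
this class is zero, since $h_{j}(\mu_{p-1})$ is the size of the $p$-th step.
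Thus the step attached in (3) is $\sigma$-integral. Every other step used
above has the size of a step of $C$.
\end{proof}

\subsection{Covers and edges.}
\label{subsec:cover}

\begin{prop} \label{prop:cover}
Every step $S$ has $\ex(S) \ge 0$, with equality if and only if $S$ is a
cover.
\end{prop}

\begin{proof}
Let $S$ be $\mu \xrightarrow{\beta} \nu$. We use induction on $\Ht(\beta)$.

If $\beta=\alpha_{j}$ is simple, then $\ex(S)=0$. By \eqref{eq:difference},
every label of a walk from $\mu$ to $\nu$ equals $\alpha_{j}$. Two
consecutive steps cannot both have this label, because $h_{j}$ is negative
after the first of them. Hence $S$ is a cover.

If $\beta$ is not simple, choose $j \in I$ with $h_{j}(\beta) > 0$. Then
$\Ht(r_{j}\beta) < \Ht(\beta)$, so the proposition holds for $r_{j}S$. Since
$\mu-\nu$ is a positive multiple of $\beta$, we also have
$h_{j}(\mu) > h_{j}(\nu)$. This leaves two cases.

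\paragraph{Case 1.} Suppose that $\sgn_{j}(\mu)=\sgn_{j}(\nu) \ne 0$. Then
$\ex(S)=\ex(r_{j}S)$ by \eqref{eq:reflect}. By Lemma~\ref{lem:walk}\,(3),
applied in both directions, the same lengths occur for walks from $\mu$ to
$\nu$ as for walks from $r_{j}\mu$ to $r_{j}\nu$. So $S$ is a cover if and
only if $r_{j}S$ is, and the proposition holds for $S$.

\paragraph{Case 2.} Suppose that $\sgn_{j}(\mu) > \sgn_{j}(\nu)$. Then
$\ex(S) > \ex(r_{j}S) \ge 0$ by \eqref{eq:reflect}. Here
$h_{j}(\mu) \ge 0 \ge h_{j}(\nu)$, and these two numbers are not both zero.
Hence
\[
\mu \xrightarrow{\alpha_{j}} r_{j}\mu \xrightarrow{r_{j}\beta} r_{j}\nu
\xrightarrow{\alpha_{j}} \nu,
\]
with the first arrow omitted if $h_{j}(\mu)=0$ and the last omitted if
$h_{j}(\nu)=0$, is a walk of length at least $2$. So $S$ is not a cover.
\end{proof}

In particular, no walk has negative excess, and
\begin{equation} \label{eq:chain}
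\text{the $\sigma$-chains are exactly the $\sigma$-integral walks of excess
$0$.}
\end{equation}

\begin{cor} \label{cor:lift}
The map $\mu \mapsto \ol{\mu}$ sends $\sigma$-chains to directed
$\sigma$-paths of the same length. Conversely, for every $\mu \in W\lambda$,
each directed $\sigma$-path starting at $\ol{\mu}$ is the image of a
$\sigma$-chain starting at $\mu$.
\end{cor}

\begin{proof}
Let $x=\ol{\mu}$ and $\gamma \in \Gamma$. By \eqref{eq:R} and
\eqref{eq:project}, it is enough to show that
$x \xrightarrow{\gamma} \mcr{xr_{\gamma}}$ is an edge if and only if some
cover starting at $\mu$ has a label of the form $x\gamma+k\delta$.
Conditions (i) and (ii) of Definition~\ref{dfn:QBG} say that the right-hand
side of \eqref{eq:excess} vanishes for $k=0$ and for $k=1$, respectively.

Suppose that $x\gamma+k\delta$ labels a cover, which then has excess $0$. If
$k \ge 2$, then $x\gamma+(k-1)\delta$ labels a step from $\mu$ whose excess
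is negative by \eqref{eq:positive}, which is impossible. So $k \in \{0,1\}$,
and we have an edge. Conversely, given an edge, put $k=0$ in case (i) and
$k=1$ in case (ii). The root $x\gamma+k\delta$ is positive: this is clear for
$k=1$, and for $k=0$ it follows from
$\ell(xr_{\gamma}) \ge \ell(\mcr{xr_{\gamma}}) > \ell(x)$. So it labels a
step from $\mu$ of excess $0$, that is, a cover.
\end{proof}

\begin{rem}
Proposition~\ref{prop:cover} does not come from a rank function on
$W\lambda$, since there is none in general. In type $A_{2}^{(1)}$ with
$\lambda=2\vpi_{1}+\vpi_{2}$, the label sequences
$(\alpha_{1},\,\delta-\alpha_{1})$ and
$(\alpha_{2},\,\delta-\alpha_{2},\,\alpha_{2},\,\delta-\alpha_{2})$ both give
walks of excess $0$ from $\lambda$ to $\lambda-2\delta$.
\end{rem}

\subsection{Shortest paths and proof of the theorem.}
\label{subsec:shortest}

For $\mu,\nu \in W\lambda$, put
$d_{\sigma}(\mu,\nu):=d_{\sigma}(\ol{\mu},\ol{\nu})$. By
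Corollary~\ref{cor:lift}, this is the least length of a $\sigma$-chain from
$\mu$ to a weight $\nu'$ with $\cl(\nu')=\cl(\nu)$. Any such $\nu'$ satisfies
$h_{j}(\nu')=h_{j}(\nu)$ and $\cl(r_{j}\nu')=\cl(r_{j}\nu)$ for all
$j \in I$.

\begin{prop} \label{prop:shortest}
If there is a $\sigma$-chain from $\mu$ to $\nu$, then
$d_{\sigma}(\mu,\nu)=d_{1}(\mu,\nu)$.
\end{prop}

\begin{proof}
We use induction on $\Ht(\mu-\nu) \in \BZ_{\ge 0}$. If $\cl(\mu)=\cl(\nu)$,
both sides are $0$. Otherwise the integers $h_{j}(\mu-\nu)$, $j \in I$, are
not all zero, while
$\sum_{j} a_{j}^{\vee}h_{j}(\mu-\nu)=\pair{\mu-\nu}{c}=0$. So we can choose
$j \in I$ with $h_{j}(\mu) > h_{j}(\nu)$.

Let $\tau$ stand for either $\sigma$ or $1$; note that $d_{\tau}(\mu,\nu)$ is
finite. By \eqref{eq:chain}, parts (2) and (3) of Lemma~\ref{lem:walk} turn
$\tau$-chains into $\tau$-chains. In each case below we apply them to the
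given $\sigma$-chain, and also to a $\tau$-chain that realizes
$d_{\tau}(\mu,\nu)$.

\paragraph{Case 1.} Suppose that $\sgn_{j}(\mu)=\sgn_{j}(\nu) \ne 0$. By
Lemma~\ref{lem:walk}\,(3), there is a $\sigma$-chain from $r_{j}\mu$ to
$r_{j}\nu$, and $d_{\tau}(r_{j}\mu,r_{j}\nu) \le d_{\tau}(\mu,\nu)$. The same
lemma, applied to the pair $(r_{j}\mu,r_{j}\nu)$, gives the reverse
inequality. Thus
\[
d_{\tau}(\mu,\nu)=d_{\tau}(r_{j}\mu,r_{j}\nu).
\]

In the two remaining cases, $\sgn_{j}(\mu) > \sgn_{j}(\nu)$. Then every
$\tau$-chain from $\mu$ to a weight $\nu'$ with $\cl(\nu')=\cl(\nu)$ has
$\alpha_{j}$ as a label, since otherwise Lemma~\ref{lem:walk}\,(1) would
produce a walk of negative excess. In particular, $\tau h_{j}(\mu)$ and
$\tau h_{j}(\nu)$ are integers, by the last assertion of that lemma.

\paragraph{Case 2.} Suppose that $\sgn_{j}(\mu)=1$ and $\sgn_{j}(\nu) \le 0$.
By Lemma~\ref{lem:walk}\,(2), there is a $\sigma$-chain from $r_{j}\mu$ to
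$\nu$, and $d_{\tau}(r_{j}\mu,\nu) \le d_{\tau}(\mu,\nu)-1$. Since
$\mu \xrightarrow{\alpha_{j}} r_{j}\mu$ is a $\tau$-chain, the triangle
inequality gives
\[
d_{\tau}(\mu,\nu)=d_{\tau}(r_{j}\mu,\nu)+1.
\]

\paragraph{Case 3.} Suppose that $\sgn_{j}(\mu)=0$ and $\sgn_{j}(\nu)=-1$.
By Lemma~\ref{lem:walk}\,(2), there is a $\sigma$-chain from $\mu$ to
$r_{j}\nu$, and $d_{\tau}(\mu,r_{j}\nu) \le d_{\tau}(\mu,\nu)-1$. Since
$r_{j}\nu \xrightarrow{\alpha_{j}} \nu$ is a $\tau$-chain, we get
\[
d_{\tau}(\mu,\nu)=d_{\tau}(\mu,r_{j}\nu)+1.
\]

In each case we have found a new pair of weights joined by a $\sigma$-chain,
for which $d_{\sigma}-d_{1}$ has the same value as for $(\mu,\nu)$. The
difference of the new pair is $\mu-\nu-m\alpha_{j}$, where $m$ equals
$h_{j}(\mu)-h_{j}(\nu)$, $h_{j}(\mu)$, or $-h_{j}(\nu)$, respectively. As
$m > 0$, the induction hypothesis applies and finishes the proof.
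\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition, $\ha{\BB}(\lambda)_{\cl} \subset \ti{\BB}(\lambda)_{\cl}$.

Let $\eta=(x_{1},\dots,x_{s};\,\sigma_{0},\dots,\sigma_{s}) \in
\ti{\BB}(\lambda)_{\cl}$, and put $\nu_{s}:=x_{s}\lambda$. For
$k=s-1,\dots,1$ in turn, Corollary~\ref{cor:lift} gives a $\sigma_{k}$-chain
from $\nu_{k+1}$ to a weight $\nu_{k}$ with $\ol{\nu_{k}}=x_{k}$; we have
$\nu_{k} > \nu_{k+1}$ because $x_{k} \ne x_{k+1}$. The $\nu_{k}$ and
$\sigma_{k}$ define an LS path $\pi$ with $\cl \circ \pi=\eta$. Hence
$\ti{\BB}(\lambda)_{\cl} \subset \BB(\lambda)_{\cl}$.

Now let $\pi$ be an LS path, given by $\nu_{1},\dots,\nu_{s}$ and
$\sigma_{0},\dots,\sigma_{s}$. The derivative of $\cl \circ \pi$ on
$(\sigma_{k-1},\sigma_{k})$ is $\ol{\nu_{k}}\Lambda$. Discard each
$\sigma_{k}$, $1 \le k < s$, for which $\ol{\nu_{k}}=\ol{\nu_{k+1}}$, merging
the two adjacent intervals. At each remaining $\sigma_{k}$ with
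$1 \le k < s$, the derivative changes from $\ol{\nu_{k}}\Lambda$ to
$\ol{\nu_{k+1}}\Lambda$. By Corollary~\ref{cor:lift} and
Proposition~\ref{prop:shortest}, there is a directed $\sigma_{k}$-path from
$\ol{\nu_{k+1}}$ to $\ol{\nu_{k}}$ of length
$d_{1}(\ol{\nu_{k+1}},\ol{\nu_{k}})$. Hence
$\cl \circ \pi \in \ha{\BB}(\lambda)_{\cl}$, and so
$\BB(\lambda)_{\cl} \subset \ha{\BB}(\lambda)_{\cl}$.
\end{proof}

\begin{rem}
In \cite{LNSSS3}, the theorem is deduced from the stability of
$\ti{\BB}(\lambda)_{\cl}$ and $\ha{\BB}(\lambda)_{\cl}$ (with a zero element
adjoined) under the root operators. Here the order is reversed: that
stability follows from Theorem~\ref{thm:main} and Littelmann's theorem
\cite[\S4]{Lit} that the root operators, which commute with $\cl$, send an LS
path to an LS path of the same shape or to zero.
\end{rem}

\end{document}
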